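\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tphi}{\widetilde{\phi}}

\begin{document}

\title[A short proof of the KdV limit for the VPL system]
{A short proof of the KdV limit for the Vlasov-Poisson-Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ions in a collisional plasma obey the Vlasov-Poisson-Landau system, while their long waves of small
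amplitude $\delta$ obey the Korteweg-de Vries equation. Duan, Yang and Yu justified the passage from
the first model to the second on any finite time interval when
$\ep^{2/3}\le\delta\le\widetilde C^{-1}\ep^{2/5}$, where $\ep$ is the Knudsen number. We give a short
proof of their theorem, with the same initial data, range of parameters, weighted energy functional
and rate of convergence. It rests on two energy estimates for the remainder of a first order
Chapman-Enskog approximation. The first uses space derivatives that preserve the null space of the
linearized collision operator. The second uses a weight running backward from the final time, and
recovers all velocity weights and velocity derivatives with no loss in the small parameters.
Neither a fluid-type system for the remainder nor any macroscopic dissipation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

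\section{Introduction}\label{sec.1}

\subsection{Formulation of the problem}
The Vlasov-Poisson-Landau (VPL) system is the basic kinetic model of a collisional plasma, and the
Korteweg-de Vries (KdV) equation is the basic model of its long ion-acoustic waves. Duan, Yang and Yu
\cite{DYY} derived the latter rigorously from the former. The purpose of this paper is to prove their
theorem by a much shorter argument.

In one space dimension, with electrons obeying the Boltzmann relation, the ion distribution
$F\geq0$ and the electric potential $\phi$ satisfy
\[
\p_{\bar t}F+v_1\p_{\bar x}F-\p_{\bar x}\phi\,\p_{v_1}F=\frac1\ep Q(F,F),\qquad
-\p_{\bar x}^2\phi=\int_{\R^3}F\,dv-e^\phi,
\]
where $\bar x\in\R$, $v\in\R^3$, and $Q$ is the Landau operator with Coulomb kernel:
\[
Q(g,h)=\nabla_v\cdot\big\{(\Phi*g)\nabla_vh-(\Phi*\nabla_vg)h\big\},\qquad
\Phi(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
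\]
Put $A=\sqrt{8/3}$. In the Gardner-Morikawa variables $x=\delta^{1/2}(\bar x-A\bar t)$ and
$t=\delta^{3/2}\bar t$, the system becomes
\begin{equation}\label{VPL}
\cT_\phi F=\frac1\kappa Q(F,F),\qquad -\delta\p_x^2\phi=\int_{\R^3}F\,dv-e^\phi,
\end{equation}
with
\[
\cT_\phi:=\delta\p_t+(v_1-A)\p_x-\p_x\phi\,\p_{v_1},\qquad \kappa:=\delta^{1/2}\ep .
\]
The limiting equation is
\begin{equation}\label{KdV}
2A\p_t\rho_1+\frac{58}9\rho_1\p_x\rho_1+\p_x^3\rho_1=0,\qquad
(u_1^{(1)},\theta_1,\phi_1)=\Big(A\rho_1,\frac23\rho_1,\rho_1\Big).
\end{equation}
Fix $\tau>0$ and a solution $\rho_1\in W^{1,\infty}(0,\tau;H^{10}(\R))$. Such a solution exists for
all initial data in $H^{13}(\R)$, see \cite{BS}. Let $\rho_2$ be any function in the same space, and set
\begin{equation}\label{second}
u_1^{(2)}=A(\rho_2-\rho_1^2)+\frac1{2A}\Big(\p_x^2\rho_1+\frac{29}9\rho_1^2\Big),\quad
\theta_2=\frac23\rho_2-\frac19\rho_1^2,\quad
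\phi_2=\rho_2+\p_x^2\rho_1-\frac12\rho_1^2 .
\end{equation}
These are the relations \cite[(1.10)]{DYY}, with the primitive there evaluated by means of
\eqref{KdV}. The fluid profile is
\begin{equation}\label{profile}
\begin{aligned}
\bar\rho&=1+\delta\rho_1+\delta^2\rho_2,&
\bar u&=(\delta u_1^{(1)}+\delta^2u_1^{(2)},0,0),\\
\bar\theta&=\tfrac32(1+\delta\theta_1+\delta^2\theta_2),\qquad&
\bar\phi&=\delta\phi_1+\delta^2\phi_2 .
\end{aligned}
\end{equation}

\subsection{Macro-micro decomposition}
The theorem is formulated through the decomposition of \cite{LYY}. With $K=2/3$, write
\[
M_{[\rho,u,\theta]}(v)=\frac{\rho}{(2\pi K\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2K\theta}\Big),
\qquad \mu=M_{[1,0,3/2]},\qquad \overline M=M_{[\bar\rho,\bar u,\bar\theta]}.
\]
The collision invariants are $(\psi_0,\dots,\psi_4)=(1,v_1,v_2,v_3,|v|^2/2)$. The \emph{moments} of
$h$ are the integrals $\int\psi_jh\,dv$, and $h$ is \emph{microscopic} if they all vanish. The
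function $Q(g,h)+Q(h,g)$ is always microscopic. For any Maxwellian $M$, the operator
$L_Mh=Q(M,h)+Q(h,M)$ vanishes on the span of the functions $\psi_jM$.

Given $F$, let $M=M_{[\rho,u,\theta]}$ be the Maxwellian with the same moments, and let $P_1$ be the
projection onto microscopic functions along that span. Following \cite{DYY}, define
\begin{equation}\label{Gbar}
\overline G=\kappa L_M^{-1}P_1\Big\{v_1M\Big(\frac{|v-u|^2\p_x\bar\theta}{2K\theta^2}
+\frac{(v-u)\cdot\p_x\bar u}{K\theta}\Big)\Big\},\qquad
f=\frac{F-M-\overline G}{\sqrt\mu},
\end{equation}
and $(\widetilde\rho,\widetilde u,\widetilde\theta,\tphi)
=(\rho-\bar\rho,u-\bar u,\theta-\bar\theta,\phi-\bar\phi)$.

\subsection{Notation, weight, norm and energy functional}
The inner product and norm of $L^2_v$ are written $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$. Those of
$L^2_x$ or $L^2_{x,v}$ are written $(\cdot,\cdot)$ and $\|\cdot\|$. For $\gamma=(\alpha,\beta)$ let
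$\p^\gamma=\p_x^\alpha\p_v^\beta$ and $|\gamma|=\alpha+|\beta|$. Fix $l\ge2$, $0<q_1<1/2$ and $q_2>0$.
With $\vv=(1+|v|^2)^{1/2}$, the weights are
\[
q(t)=\frac{q_1}{(1+t)^{q_2}},\qquad w_i=\vv^{2(l-i)}e^{q(t)\vv^2/2},\qquad W_i=\frac{w_i}{\sqrt\mu},
\qquad i=0,1,2.
\]
For $0<\nu\le1$ let
\[
\|h\|_{X_\nu}^2=\|h\|^2+\|\p_xh\|^2+\nu^2\|\p_x^2h\|^2 .
\]
We have $\|h\|_{L^\infty_x}+\nu\|\p_xh\|_{L_x^\infty}\le C\|h\|_{X_\nu}$. Hence, uniformly in $\nu$,
the space $X_\nu$ is an algebra, and composition with a smooth map is Lipschitz on a small ball of
$X_\nu$. These facts extend to functions of $x$ with values in a Hilbert space.

Set $\lambda=\ep\delta^{-1/2}$. Let $\ep_\gamma=\ep$ if $\p^\gamma=\p_x^2$, and $\ep_\gamma=1$
otherwise. The functional $\cE_{2,l,q_1}$ of \cite{DYY} is exactly
\begin{equation}\label{E}
\cE(t)=\|(\widetilde\rho,\widetilde u,\widetilde\theta,\tphi,\delta^{1/2}\p_x\tphi)\|_{X_\lambda}^2
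+\|f\|_{X_\lambda}^2+\sum_{|\gamma|\le2}\ep_\gamma^2\|w_{|\gamma|}\p^\gamma f\|^2 .
\end{equation}
For the dissipation, put $\sigma=\Phi*\mu$, $\sigma[\zeta]=\sigma(v)\zeta\cdot\zeta$, and
\[
|h|_\sigma^2=\int_{\R^3}\big(\sigma[\nabla_vh]+\vv^{-1}h^2\big)\,dv,\qquad
\|h\|_\sigma=\big\||h|_\sigma\big\|,\qquad \|h\|_{\cV}^2=\|h\|_\sigma^2+\|\vv h\|^2 .
\]
A function $h$ is called \emph{regular} on a time interval $I$ if
$W_{|\gamma|}\p^\gamma h\in C(I;L^2_{x,v})\cap L^2(I;\cV)$ for $|\gamma|\le2$. A solution of
\eqref{VPL} is regular if $F-\mu$ is regular and $\phi(t)\in H^1(\R)$.

The constants $c$ and $C$ may depend on $\tau,l,q_1,q_2$ and the norms of $\rho_1,\rho_2$. They do not
depend on $\delta$, $\ep$, or the constant $\widetilde C$ below. We always take $\delta$ small and
$\ep\le\delta^{3/2}$, so that
\begin{equation}\label{par}
\kappa\le\delta^2,\qquad \ep\le\lambda\le\delta,\qquad \delta\lambda^2=\ep^2,\qquad
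\kappa/\ep=\delta^{1/2}.
\end{equation}

\subsection{Main result}
The following is the main theorem of \cite{DYY}.

\begin{theorem}\label{thm}
Let $\tau>0$ be arbitrary, let the profiles and weights be as above, and put
$M^\delta=M_{[1+\delta\rho_1,\,(\delta u_1^{(1)},0,0),\,\frac32(1+\delta\theta_1)]}$.
There are constants $\widetilde C>1$, $\delta_0>0$ and $C>0$ with the following property. Suppose that
\begin{equation}\label{range}
0<\delta<\delta_0,\qquad \ep^{2/3}\le\delta\le\widetilde C^{-1}\ep^{2/5},
\end{equation}
and that the initial datum $F_0\ge0$ satisfies $\cE(0)\le\delta^4$. Then \eqref{VPL} has a unique
regular solution on $[0,\tau]$. It satisfies $F\ge0$ and
\begin{gather}
\sup_{0\le t\le\tau}\cE(t)\le C\delta^4,\label{main1}\\
\sup_{0\le t\le\tau}\Big\{\Big\|\frac{F-M^\delta}{\sqrt\mu}\Big\|_{L^2_xL^2_v\cap L^\infty_xL^2_v}
+\|\phi-\delta\phi_1\|_{L^2_x\cap L^\infty_x}\Big\}\le C\delta^2 .\label{main2}
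\end{gather}
If moreover $W_2(0)\p^\gamma(F_0-\mu)\in L^2_{x,v}$ for every $\gamma$, then the solution is $C^\infty$.
\end{theorem}

\begin{remark}
The hypothesis $\cE(0)\le\delta^4$ controls two derivatives. The solutions called smooth in \cite{DYY}
are constructed at this level, which we call regular. The last sentence of the theorem supplies the
higher regularity, and requires no smallness of the higher derivatives.
\end{remark}

\begin{remark}
In \cite{DYY}, the number $q_1$ is small and $\rho_2$ solves a linearized KdV equation. Here any
$q_1<1/2$ is allowed, and only the regularity of $\rho_2$ is used.
\end{remark}

\subsection{Relevant literature}
The KdV limit of the Euler-Poisson system was justified by Guo-Pu \cite{GP} and Lannes-Linares-Saut
\cite{LLS}, and that of the collisionless Vlasov-Poisson system with cold ions by Han-Kwan \cite{HK}.
The scaling \eqref{VPL}, the profile \eqref{profile}, the functional \eqref{E} and Theorem \ref{thm}
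are due to Duan-Yang-Yu \cite{DYY}. Their proof expands around the Maxwellian of the unknown solution.
It derives a Navier-Stokes-Poisson type system with kinetic sources, extracts the macroscopic
dissipation from it, and treats low order, top order and mixed derivatives by separate arguments.
Duan-Li-Yang-Yang \cite{DLYY} later developed that method for a different, weakly collisional scaling.

The proof below is closer to the expansions around a prescribed Maxwellian that go back to Caflisch
\cite{Caf}. For the Vlasov-Poisson-Boltzmann system we refer to Guo-Jang \cite{GJ}, whose
temperature-weighted multiplier we use, and to Li-Wang \cite{LW} for its ionic version. For Landau
collisions, Lei-Liu-Xiao-Zhao \cite{LLXZ} couple an estimate around the local Maxwellian with an
estimate around a global one, and we share this two-level structure. In their functional, each space
derivative and the change of velocity weight cost a power of the Knudsen number, which a long Hilbert
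expansion pays for. Theorem \ref{thm} leaves no room for such losses.

Several tools are borrowed. The hierarchy $\vv^{2(l-i)}$ and its use against transport commutators are
due to Guo \cite{Guo12}, and the decreasing exponent $q(t)$ to Duan-Yang-Zhao \cite{DYZ}.
Lemmas \ref{lem.tri} and \ref{lem.FP} are variants of estimates in \cite{Guo02,SG,CM}, the decay of the
Burnett functions is known from \cite{DY}, and Lemma \ref{lem.lin} follows Degond \cite{Deg}. We prove
all of these lemmas in the form needed. The only estimates on the Landau operator that we quote are
\eqref{sigma} and \eqref{coer}, and no estimate from \cite{DYY} is used.

\subsection{Ideas of the proof}
We write $F=F_a+R$, where $F_a=M_a+G_a$ is an explicit Chapman-Enskog approximation with residual
$O(\delta^3)$, and we estimate $R$ directly. The decomposition \eqref{Gbar} is used only to translate
the hypothesis and the conclusion.

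The first point concerns space derivatives. The null space of $L_{M_a}$ moves with $x$, so the
commutator of $\p_x$ with $(\delta\kappa)^{-1}L_{M_a}$ acts on the undamped part of $R$. This would
produce a growth rate $\delta/\kappa\gg1$. We write instead $R=U\cdot\chi+g$, where $\chi$ is a basis
of the null space and $g$ is microscopic, and we differentiate $U$ and $g$ but not $\chi$. This is the
connection familiar from Kato's adiabatic theory \cite{Kato}, and a linear counterpart of \cite{LYY}.
The singular commutator now involves only $g$, and a single computation covers the orders $0$, $1$ and
$2$. The quadratic collision term contributes the growth rate $\|R\|^2/(\delta\kappa)$. For $R$ of
size $\delta^2$ this is bounded when $\kappa\gtrsim\delta^3$, which is the upper bound in \eqref{range}.

The second point concerns velocity weights and velocity derivatives. For these we do not separate the
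fluid part at all. Up to terms localized in $v$, the equation damps $R$ at the rate
$(\delta\kappa\vv)^{-1}$. The localized terms are controlled by the first estimate, but they carry the
large factor $(\delta\kappa)^{-1}$. To estimate $R$ at a time $t_1$ we insert the weight
\[
m(t,v)=\frac{\vv}{\vv+s},\qquad s=\frac{c\,(t_1-t)}{\delta\kappa}.
\]
It equals $1$ at $t=t_1$, and the damping absorbs its growth. For bounded $v$, the time integral of
$m^2$ is $O(\delta\kappa)$, which cancels the large factor. This is an energy form of the idea, used
with semigroups by Carrapatoso-Mischler \cite{CM}, that integrable decay can replace a spectral gap.

Section \ref{sec.2} sets up the equation for $R$, and Section \ref{sec.3} collects the basic estimates.
The two main estimates are Lemma \ref{lem.space} in Section \ref{sec.4} and Lemma \ref{lem.weight} in
Section \ref{sec.5}. Section \ref{sec.6} constructs the solution and proves Theorem \ref{thm}.

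\section{Reformulated system}\label{sec.2}

\subsection{Approximate solution}
Put
\[
\rho_a=e^{\bar\phi}-\delta\p_x^2\bar\phi,\qquad T=K\bar\theta,\qquad M_a=M_{[\rho_a,\bar u,\bar\theta]}.
\]
The density is chosen so that the Poisson equation holds exactly. By \eqref{second} and Taylor's
formula, $\rho_a=\bar\rho+O(\delta^3)$ and $T=\rho_a^{2/3}+O(\delta^3)$. With
$\mathsf D=\delta\p_t+(\bar u_1-A)\p_x$, the errors in the Euler equations are
\[
r_1=\mathsf D\log\rho_a+\p_x\bar u_1,\quad
r_2=\mathsf D\bar u_1+\frac{\p_x(\rho_aT)}{\rho_a}+\p_x\bar\phi,\quad
r_3=\mathsf D\log T+\frac23\p_x\bar u_1 .
\]
Their terms of order $\delta$ vanish because $A^2=8/3$. We find $r_3=\frac23r_1+O(\delta^3)$ and
\begin{align*}
r_1&=\delta^2\big\{\p_t\rho_1+\p_x(u_1^{(2)}-A\rho_2+A\rho_1^2)\big\}+O(\delta^3),\\
r_2&=\delta^2\big\{A\p_t\rho_1+\p_x(-Au_1^{(2)}+\tfrac43\rho_1^2+\tfrac52\theta_2+\phi_2)\big\}
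+O(\delta^3).
\end{align*}
By \eqref{second}, the two braces equal $1/(2A)$ and $1/2$ times the left side of the KdV equation. Hence
\begin{equation}\label{euler}
\|(r_1,r_2,r_3)\|_{H^4}\le C\delta^3\quad\text{on }[0,\tau].
\end{equation}

Let $\widehat B_1=\frac12(|v|^2-5)v_1$ and $\widehat B_2=v_1^2-\frac13|v|^2$. The Burnett functions
$B_i$ are the microscopic solutions of $L_\mu B_i=\widehat B_i\mu$; see Lemma \ref{lem.prof}. The
Coulomb operator $Q$ commutes with translations and dilations of $v$. Therefore
\begin{equation}\label{scale}
L_{M_{[\rho,u,\theta]}}\big[B_i(\xi)\big]=\widehat B_i(\xi)M_{[\rho,u,\theta]},\qquad
\xi=\frac{v-u}{\sqrt{K\theta}},
\end{equation}
and \eqref{Gbar} takes the form
\begin{equation}\label{Gbar2}
\overline G=\kappa\Big\{\frac{\p_xT}{\sqrt{K\theta}}B_1(\xi)+\p_x\bar u_1B_2(\xi)\Big\}.
\end{equation}
With $\xi_a=(v-\bar u)/\sqrt T$, we define in the same way
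\[
G_a=\kappa\Big\{\frac{\p_xT}{\sqrt T}B_1(\xi_a)+\p_x\bar u_1B_2(\xi_a)\Big\},\qquad F_a=M_a+G_a .
\]
Differentiating $\log M_a$ gives
\[
\frac{\cT_{\bar\phi}M_a}{M_a}=r_1+\frac{\xi_{a,1}}{\sqrt T}r_2+\frac{|\xi_a|^2-3}2r_3
+\frac{\p_xT}{\sqrt T}\widehat B_1(\xi_a)+\p_x\bar u_1\widehat B_2(\xi_a).
\]
By \eqref{scale}, the residual $\Xi:=\cT_{\bar\phi}F_a-\kappa^{-1}Q(F_a,F_a)$ is therefore
\begin{equation}\label{res}
\Xi=\Big(r_1+\frac{\xi_{a,1}}{\sqrt T}r_2+\frac{|\xi_a|^2-3}2r_3\Big)M_a
+\cT_{\bar\phi}G_a-\frac1\kappa Q(G_a,G_a).
\end{equation}

\subsection{Perturbation equations}
Let $R=F-F_a$, $n=\int R\,dv$ and $H=e^{\bar\phi}-\delta\p_x^2$. Then \eqref{VPL} is equivalent to
\begin{gather}
\cT_\phi R=\frac1\kappa\big\{Q(F,R)+Q(R,F_a)\big\}+\p_x\tphi\,\p_{v_1}F_a-\Xi,\label{eqR}\\
H\tphi=n-e^{\bar\phi}(e^{\tphi}-1-\tphi).\label{eqphi}
\end{gather}
We shall measure $R$ in the two norms
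\[
\sN(h)^2=\sum_{|\gamma|\le2}\ep_\gamma^2\|W_{|\gamma|}\p^\gamma h\|^2,\qquad
\sY(h)^2=\sN(h)^2+\lambda^2\|\mu^{-1/2}\p_x^2h\|^2 .
\]

\section{Basic estimates}\label{sec.3}

\subsection{Estimates on collision terms}
We quote two classical facts from Guo \cite{Guo02}:
\begin{gather}
\sigma[\zeta]\approx\vv^{-3}\big(|\zeta|^2+|v\times\zeta|^2\big)\quad\text{for all }v,\zeta\in\R^3,
\label{sigma}\\
-\langle L_\mu h,h/\mu\rangle\ge c\,|\mu^{-1/2}h|_\sigma^2\quad\text{for all microscopic }h.
\label{coer}
\end{gather}
A positive, locally Lipschitz weight $W(v)$ is called \emph{admissible} if
$\sigma[\nabla_v\log W]\le C\vv^{-1}$. For such a weight, \eqref{sigma} gives
\begin{equation}\label{grad}
|\vv^{-3/2}W\nabla_vh|_2+|\vv^{-2}Wh|_\sigma\le C|Wh|_\sigma,\qquad
|Wh|_\sigma\le C\big(|Wh|_2+|W\nabla_vh|_2\big).
\end{equation}

\begin{lemma}\label{lem.tri}
If $W$ is admissible, then
\[
|\langle Q(g,h),W^2k\rangle|\le C|\vv^5g|_2\,|Wh|_\sigma|Wk|_\sigma .
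\]
\end{lemma}

\begin{proof}
Let $z=v-v_*$, so that $\Phi(z)\zeta\cdot\zeta=|z\times\zeta|^2/|z|^3$. If $|z|\ge\vv/2$, this is at
most $C\langle v_*\rangle^2\sigma[\zeta]$ by \eqref{sigma}. Otherwise $\vv\le2\langle v_*\rangle$, and
it is at most $C\langle v_*\rangle^3|z|^{-1}\sigma[\zeta]$. The Cauchy-Schwarz inequality yields
\begin{equation}\label{a}
|(\Phi*g)\zeta\cdot\zeta'|\le C|\vv^5g|_2\,\sigma[\zeta]^{1/2}\sigma[\zeta']^{1/2}.
\end{equation}
Next, $b:=\Phi*\nabla_vg=-2(z/|z|^3)*g$. Write $b=b_1+b_2$, according as $|z|\ge1$ or $|z|<1$. Then
\[
|\vv^2b_1|_{L^\infty}+|\vv^3b_2|_{L^3}\le C|\vv^5g|_2,
\]
where the second bound is Young's inequality with $|z|^{-2}\mathbf 1_{|z|<1}\in L^{6/5}$. By
Sobolev's inequality, $|\vv^{-3/2}Wh|_{L^6}\le C|Wh|_\sigma$. Hence
\begin{equation}\label{b}
|\vv^{3/2}b\,Wh|_2\le C|\vv^5g|_2|Wh|_\sigma .
\end{equation}
Finally, with $\zeta=W\nabla_vh$ and $\zeta'=W^{-1}\nabla_v(W^2k)$,
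\[
\langle Q(g,h),W^2k\rangle=-\int\big((\Phi*g)\zeta-b\,Wh\big)\cdot\zeta'\,dv .
\]
Admissibility gives $\int\sigma[\zeta]\le C|Wh|_\sigma^2$ and $\int\sigma[\zeta']\le C|Wk|_\sigma^2$.
Since $|\zeta'|^2\le C\vv^3\sigma[\zeta']$, the lemma follows from \eqref{a} and \eqref{b}.
\end{proof}

\begin{lemma}\label{lem.FP}
Suppose that $\nabla_v\log W=p(v)v$, where the scalar $p$ is bounded and $p(1-p)\ge c$ outside a
ball. Then $W$ is admissible, and
\[
\langle Q(\mu,h),W^2h\rangle\le-c_1|Wh|_\sigma^2+C\int_{|v|\le C}W^2h^2\,dv .
\]
The constants $c_1>0$ and $C$ depend only on the stated bounds for $p$.
\end{lemma}

\begin{proof}
Since $\Phi(z)z=0$, we have $\Phi*\nabla_v\mu=-\sigma v$. Thus
$Q(\mu,h)=\nabla_v\cdot\{\sigma(\nabla_vh+vh)\}$ and $\nabla_v\cdot(\sigma v)=8\pi\mu$. With $k=Wh$,
\begin{align*}
\langle Q(\mu,h),W^2h\rangle&=-\int\sigma\big(\nabla_vk+(1-p)vk\big)\cdot(\nabla_vk+pvk)\,dv\\
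&=-\int\Big\{\sigma[\nabla_vk]+\big(p(1-p)\sigma[v]-4\pi\mu\big)k^2\Big\}\,dv .
\end{align*}
It remains to note that $\sigma[v]\approx\vv^{-3}|v|^2$.
\end{proof}

\subsection{Estimates on the correction term and the residual}
Fix $p_0\in(\frac12+q_1,1)$. We write $h=\cO(a)$ if
\[
\|e^{p_0|v|^2/2}\p_x^\alpha\p_v^\beta h\|\le C_\beta\,a\quad\text{on }[0,\tau],
\quad\text{for $\alpha\le4$ and all $\beta$}.
\]
This Gaussian dominates $W_0$ times any polynomial. Let $\chi=(\chi_0,\dots,\chi_4)$ be the basis of
$\mathrm{span}\{\psi_jM_a\}$ with $\langle\chi_i,\psi_j\rangle=\delta_{ij}$, and let $\chi^\mu$ be the
corresponding basis for $\mu$.

\begin{lemma}\label{lem.prof}
The functions $B_i$ exist, and $e^{p|v|^2/2}\p_v^\beta B_i\in L^2_v$ for all $p<1$ and all $\beta$.
Moreover,
\[
M_a-\mu,\ \ \chi-\chi^\mu,\ \ \p_t\chi=\cO(\delta),\qquad G_a=\cO(\delta\kappa),\qquad
F_a-\overline M,\ \ \Xi=\cO(\delta^3).
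\]
\end{lemma}

\begin{proof}
The function $\widehat B_i\mu$ is microscopic. By \eqref{coer}, Lemma \ref{lem.tri} and the
Lax-Milgram theorem, there is a unique microscopic $B=B_i$ with $|\mu^{-1/2}B|_\sigma<\infty$ and
\[
-Q(\mu,B)=Q(B,\mu)-\widehat B_i\mu .
\]
Let $1/2<p<1$, and test with $W^2B$, where $W=\mu^{-1/2}\exp\{(p-\frac12)\min(|v|,r)^2/2\}$.
Lemmas \ref{lem.tri} and \ref{lem.FP} give $|WB|_\sigma^2\le C+C|WB|_\sigma$ uniformly in $r$.
Letting $r\to\infty$, we get $|e^{p|v|^2/2}B|_\sigma<\infty$.

Suppose this bound holds for the derivatives of order at most $j$, for all $p<1$. By \eqref{grad}, the
derivatives of order $j+1$ then belong to all the corresponding weighted $L^2$ spaces. Let $k$ be a
difference quotient of a derivative of order $j$. In the equation for $Q(\mu,k)$, the right side has at
most $j+1$ derivatives of $B$ in the first argument of $Q$, and at most $j$ in the second. Testing with
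$e^{p|v|^2}k$ bounds $|e^{p|v|^2/2}k|_\sigma$ uniformly, which completes the induction.

It follows that $M_{[\rho,u,\theta]}$ and $B_i(\xi)$ are smooth functions of $(\rho,u,\theta)$ near
$(1,0,3/2)$, with values in every Sobolev space in $v$ with weight $e^{p_0|v|^2/2}$. This gives all the
remaining claims except the one on $\Xi$. For that we use \eqref{res}, \eqref{euler}, the identity
$Q(g,h)=(\Phi*g):\nabla_v^2h+8\pi gh$, and $\delta\kappa\le\delta^3$.
\end{proof}

\subsection{Estimates on the electric potential}

\begin{lemma}\label{lem.poi}
The operators $H^{-1}$ and $\delta^{1/2}\p_xH^{-1}$ are bounded on $L^2$, $H^1$ and $X_\nu$,
uniformly in $\delta$ and $\nu$. If $\|n\|_{X_\nu}\le\delta$, then \eqref{eqphi} has a unique solution
in $H^1$, and
\begin{equation}\label{poi}
\|\tphi\|_{X_\nu}+\delta^{1/2}\|\p_x\tphi\|_{X_\nu}\le C\|n\|_{X_\nu}.
\end{equation}
Two such solutions satisfy $\delta^{1/2}\|\p_x(\tphi^1-\tphi^2)\|\le C\|n^1-n^2\|$.
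\end{lemma}

\begin{proof}
For $1-\delta\p_x^2$ in place of $H$, the operator bounds follow from Plancherel's theorem.
Multiplication by $e^{\bar\phi}-1$ has norm $O(\delta)$, so a Neumann series gives them for $H$. The
last term of \eqref{eqphi} is quadratic in the algebra $X_\nu$, so the contraction principle gives a
solution satisfying \eqref{poi}. Uniqueness and the last bound follow by testing the difference of two
equations with $\tphi^1-\tphi^2$, because the exponential is increasing.
\end{proof}

\subsection{Comparison of the energy functionals}

\begin{lemma}\label{lem.equiv}
If $\min\{\cE,\sY(R)^2\}\le\delta^3$ at some time, then $\cE+\delta^6\approx\sY(R)^2+\delta^6$ at that
time.
\end{lemma}

\begin{proof}
We have $\p_v^\beta(\sqrt\mu f)=\sqrt\mu\,(\nabla_v-v/2)^\beta f$ and $\vv w_i\le w_{i-1}$. Hence the
terms of \eqref{E} containing $f$ are together equivalent to $\sY(\sqrt\mu f)^2$.

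Let $\widetilde V=(\widetilde\rho,\widetilde u,\widetilde\theta)$. The parameters of $M$ and
$\overline M$ are the same smooth function of the moments of $F$ and $\overline M$, respectively. So,
whenever $\sY(R)\le C\delta^{3/2}$, Lemmas \ref{lem.prof} and \ref{lem.poi} give
\begin{equation}\label{V}
\|(\widetilde V,\tphi,\delta^{1/2}\p_x\tphi)\|_{X_\lambda}\le C\sY(R)+C\delta^3 .
\end{equation}
Thus $\|\widetilde V\|_{X_\lambda}\le C\delta^{3/2}$ under either hypothesis. By \eqref{Gbar2} and the
smooth dependence noted in the proof of Lemma \ref{lem.prof}, composition in $X_\lambda$ yields
\[
\sY(M-\overline M)\le C\|\widetilde V\|_{X_\lambda},\qquad
\sY(\overline G)+\sY(\overline M-F_a)\le C\delta^3 .
\]
The identity $R=\sqrt\mu f+(M-\overline M)+\overline G+(\overline M-F_a)$ now gives
$\sY(R)\le C\cE^{1/2}+C\delta^3$. In particular, \eqref{V} holds under either hypothesis, and the same
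identity gives $\sY(\sqrt\mu f)\le C\sY(R)+C\delta^3$.
\end{proof}

\subsection{A linear evolution problem}
The next lemma justifies our energy identities and will provide local solutions.

\begin{lemma}\label{lem.lin}
Let $I=[t_0,t_1]$, and let $\p_x\phi$ be bounded on $I\times\R$.
\begin{enumerate}
\item[(i)] If $k\in L^2(I;\cV)$ and $\cT_\phi k\in L^2(I;\cV')$, then $k\in C(I;L^2)$ and
$\frac\delta2\frac d{dt}\|k\|^2=(\cT_\phi k,k)$.
\item[(ii)] Let $\mathcal B(t):\cV\to\cV'$ be measurable in $t$ and uniformly bounded, with
$(\mathcal Bk,k)\ge a\|k\|_\cV^2-a'\|k\|^2$ for some $a,a'>0$. For $S\in L^2(I;\cV')$ and
$k(t_0)\in L^2$, the equation $\cT_\phi k+\mathcal Bk=S$ has a unique solution in
$C(I;L^2)\cap L^2(I;\cV)$. Its norm is bounded by a multiple of the norms of the data.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The commutator of $\cT_\phi$ with a smooth cutoff at $|v|\sim r$ is $O(1/r)$ on $L^2$, so we may
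assume that $k$ has bounded support in $v$. Then $\p_x\phi\,\p_{v_1}k\in L^2$. After mollification in
$x$ we have $\p_tk\in L^2(I;\cV')$, and the identity is classical. Applied to differences of the
approximations, it also gives their convergence in $C(I;L^2)$.

(ii) Uniqueness and the bound follow from (i). For existence we use the theorem of Lions
\cite[Chapter III]{Lions}. Let $\mathsf F$ be a pre-Hilbert space continuously embedded in a Hilbert
space $\mathsf E$, and let $\mathsf b$ be a bilinear form on $\mathsf E\times\mathsf F$, continuous in
its first variable and coercive on $\mathsf F$. The theorem states that every continuous functional on
$\mathsf F$ equals $\mathsf b(k,\cdot)$ for some $k\in\mathsf E$.

After multiplying $k$ by $e^{-a't/\delta}$, we may assume $a'=0$. Take $\mathsf E=L^2(I;\cV)$ and
$\mathsf F=C_c^\infty([t_0,t_1)\times\R\times\R^3)$, with
$\|\zeta\|_{\mathsf F}^2=\|\zeta\|_{\mathsf E}^2+\|\zeta(t_0)\|^2$, and put
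$\mathsf b(k,\zeta)=\int_I\{(\mathcal Bk,\zeta)-(k,\cT_\phi\zeta)\}\,dt$. This form is coercive
because $\cT_\phi$ is divergence free. The functional
$\int_I(S,\zeta)\,dt+\delta(k(t_0),\zeta(t_0))$ yields the solution.
\end{proof}

\section{Space derivative estimates}\label{sec.4}

In this section $R$ is a regular solution of \eqref{eqR}-\eqref{eqphi}. We write $\sY=\sY(R)$ and make
the \emph{a priori} assumption
\begin{equation}\label{apriori}
\sY^2\le\delta\kappa .
\end{equation}
In particular $\sY\le\delta^{3/2}$, and Lemma \ref{lem.poi} gives
\begin{equation}\label{field}
\|\tphi\|_{X_\lambda}+\delta^{1/2}\|\p_x\tphi\|_{X_\lambda}\le C\sY,\qquad
\|\p_x\phi\|_{X_\lambda}\le C\delta .
\end{equation}

We use the weight $\omega=(T/M_a)^{1/2}$, which is admissible uniformly in $(t,x)$ by \eqref{sigma}.
Since $|\log(\omega^2\mu)|\le C\delta\vv^2$ and $q(t)\ge q(\tau)>0$, for small $\delta$ we have
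\begin{equation}\label{omega}
\vv^4\omega\le CW_2,\qquad|\omega^2-\mu^{-1}|\le C\delta W_2^2 .
\end{equation}
By \eqref{sigma}, the change of variables $v\mapsto\xi_a$ alters $|\cdot|_\sigma$ by a bounded factor.
Thus \eqref{coer} becomes
\begin{equation}\label{coer2}
-\langle L_{M_a}h,\omega^2h\rangle\ge c|\omega h|_\sigma^2\quad\text{for microscopic }h .
\end{equation}

Let $U=(\langle R,\psi_j\rangle)_{0\le j\le4}$, so that $R=U\cdot\chi+g$ with $g$ microscopic. For
$k=0,1,2$ define
\[
R_k=\p_x^kU\cdot\chi+\p_x^kg,\qquad
Z_k=\p_x^kR-R_k=\sum_{i<k}\binom ki\p_x^iU\cdot\p_x^{k-i}\chi,\qquad
\varphi_k=H^{-1}\p_x^kn .
\]
Note that $\p_x^kg$ is microscopic and that $\int R_k\,dv=H\varphi_k$. With
$(\lambda_0,\lambda_1,\lambda_2)=(1,1,\lambda)$, set
\[
E=\sum_{k=0}^2\lambda_k^2\big\{\|\omega R_k\|^2+(H\varphi_k,\varphi_k)\big\},\qquad
d^2=\sum_{k=0}^2\lambda_k^2\|\omega\p_x^kg\|_\sigma^2 .
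\]
We have $\|\omega Z_k\|\le C\delta\|U\|_{H^1}$ and
$0\le(H\varphi_k,\varphi_k)\le C\|\omega R_k\|^2$. Hence
$E\approx\sum_k\lambda_k^2\|\omega\p_x^kR\|^2$. By \eqref{omega} and $\delta\lambda^2=\ep^2$, it follows that
\begin{equation}\label{EY}
\sY^2\approx E+\sN(R)^2,\qquad \|\vv^5R\|_{X_\lambda}^2\le CE .
\end{equation}

\begin{lemma}\label{lem.space}
Under the assumption \eqref{apriori}, it holds that
\[
\frac{dE}{dt}\le C(\sY^2+\delta^4).
\]
\end{lemma}

\begin{proof}
Apply $\p_x^k$ to \eqref{eqR} and use $L_{M_a}R=L_{M_a}g$. This gives
\begin{equation}\label{eqRk}
\cT_\phi R_k-\p_x\varphi_k\,\p_{v_1}M_a=\frac1\kappa\big(L_{M_a}\p_x^kg+\Gamma_k\big)+S_k,
\end{equation}
where
\begin{align*}
\Gamma_k&=[\p_x^k,L_{M_a}]g+\p_x^k\big\{Q(R,R)+Q(G_a,R)+Q(R,G_a)\big\},\\
S_k&=[\p_x^k,\p_x\phi]\p_{v_1}R+[\p_x^k,\p_{v_1}M_a]\p_x\tphi+\p_x^k(\p_x\tphi\,\p_{v_1}G_a)-\p_x^k\Xi\\
&\quad+\p_x(\p_x^k\tphi-\varphi_k)\,\p_{v_1}M_a-\cT_\phi Z_k .
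\end{align*}
We test \eqref{eqRk} with $\lambda_k^2\omega^2R_k$ and estimate the terms in four steps.

\medskip\noindent{\it Step 1. The source.} We claim that
\begin{equation}\label{Sk}
\lambda_k\|\omega S_k\|\le C\delta(\sY+\delta^2).
\end{equation}
By Lemma \ref{lem.prof}, the first four terms of $S_k$ contribute at most
\[
C\|\p_x\phi\|_{X_\lambda}\|W_2\p_{v_1}R\|_{H^1_xL^2_v}+C\delta\|\tphi\|_{X_\lambda}
+C\delta\kappa\|\p_x\tphi\|_{X_\lambda}+C\delta^3,
\]
which obeys \eqref{Sk} by \eqref{field}. For the fifth term, \eqref{eqphi} gives
\[
H(\varphi_k-\p_x^k\tphi)=[\p_x^k,e^{\bar\phi}]\tphi+\p_x^k\big\{e^{\bar\phi}(e^{\tphi}-1-\tphi)\big\}.
\]
We use the bound for $H^{-1}$ on $H^1$ for the commutator, and the bound for $\p_xH^{-1}$ on $L^2$ for
the quadratic term. This yields
\[
\lambda_k\|\p_x(\varphi_k-\p_x^k\tphi)\|\le C\delta\sY+C\delta^{-1/2}\sY^2\le C\delta\sY .
\]
For the last term, $Z_0=0$, and for $k=1,2$ Lemma \ref{lem.prof} gives
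\[
\|\omega\cT_\phi Z_k\|\le C\delta\big(\|U\|_{H^k}+\|\delta\p_tU\|_{H^{k-1}}\big).
\]
The collision terms drop out of the moments of \eqref{eqR}:
\[
\delta\p_tU_j=\big\langle-(v_1-A)\p_xR+\p_x\phi\,\p_{v_1}R+\p_x\tphi\,\p_{v_1}F_a-\Xi,\ \psi_j\big\rangle .
\]
Hence $\lambda_k\|\delta\p_tU\|_{H^{k-1}}\le C(\sY+\delta^3)$, and \eqref{Sk} follows.

\medskip\noindent{\it Step 2. The transport term.} We have $|\cT_\phi\log\omega|\le C\delta\vv^3$, so
\[
(\cT_\phi R_k,\omega^2R_k)\ge\frac\delta2\frac d{dt}\|\omega R_k\|^2-C\delta\|\vv^{3/2}\omega R_k\|^2 .
\]
The part $\p_x^kU\cdot\chi$ of $R_k$ absorbs any power of $\vv$. On $\p_x^kg$ we use
$\vv^3\le\delta^{-1}\vv^{-1}+\delta\vv^7$. By \eqref{omega} and $\delta\lambda^2=\ep^2$, we have
$\delta\lambda_k^2\|\vv^{7/2}\omega\p_x^kg\|^2\le C\sY^2$. Therefore
\begin{equation}\label{tr}
\lambda_k^2(\cT_\phi R_k,\omega^2R_k)\ge\frac\delta2\frac d{dt}\lambda_k^2\|\omega R_k\|^2
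-C\delta\sY^2-Cd^2 .
\end{equation}

\medskip\noindent{\it Step 3. The field term.} Let $J_k=\int(v_1-A)R_k\,dv$. Integrating
\eqref{eqRk} in $v$ gives
\[
\delta\p_t(H\varphi_k)+\p_xJ_k=\langle S_k,1\rangle .
\]
Since $-\omega^2\p_{v_1}M_a=v_1-\bar u_1$, integration by parts in $x$ yields
\begin{align*}
-(\p_x\varphi_k\,\p_{v_1}M_a,\omega^2R_k)
&=(\p_x\varphi_k,J_k)+\big((A-\bar u_1)\p_x\varphi_k,H\varphi_k\big)\\
&=\frac\delta2\frac d{dt}(H\varphi_k,\varphi_k)-\big(\varphi_k,\langle S_k,1\rangle\big)
-\frac\delta2\int\p_x\bar u_1\,(\p_x\varphi_k)^2\,dx\\
&\quad+\frac12\int\big\{\delta\p_te^{\bar\phi}-\p_x\big((A-\bar u_1)e^{\bar\phi}\big)\big\}\varphi_k^2\,dx .
\end{align*}
The last two terms are bounded by $C\delta(H\varphi_k,\varphi_k)$. With \eqref{Sk} we obtain
\begin{equation}\label{fi}
-\lambda_k^2(\p_x\varphi_k\,\p_{v_1}M_a,\omega^2R_k)\ge
\frac\delta2\frac d{dt}\lambda_k^2(H\varphi_k,\varphi_k)-C\delta(\sY^2+\delta^4).
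\end{equation}

\medskip\noindent{\it Step 4. The collision terms.} Both $L_{M_a}\p_x^kg$ and $\Gamma_k$ are
microscopic, while each $\omega^2\chi_j$ is a linear combination of collision invariants. In these terms
we may therefore replace the test function $\omega^2R_k$ by $\omega^2\p_x^kg$.

By Lemmas \ref{lem.tri} and \ref{lem.prof}, the commutator in $\Gamma_k$ contributes at most
$C\delta d^2$. For the other terms, \eqref{grad} and \eqref{omega} give
\[
\sup_x|\omega R|_\sigma+\|\omega R\|_\sigma+\|\omega\p_xR\|_\sigma\le C\sN(R),\qquad
\lambda\|\omega\p_x^2R\|_\sigma\le C(\sY+d).
\]
In $Q(\p_x^iR,\p_x^{k-i}R)$, we take the first argument in $L^\infty_x$ if $i<k$, and the second if
$i=k$. By Lemma \ref{lem.tri} and \eqref{EY}, these terms contribute at most $C\sY(\sY+d)d$. Likewise,
the terms with $G_a$ contribute at most $C\delta\kappa(\sY+d)d$. Using \eqref{coer2} and
\eqref{apriori}, we conclude that
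\begin{equation}\label{co}
\sum_{k=0}^2\frac{\lambda_k^2}\kappa(L_{M_a}\p_x^kg+\Gamma_k,\omega^2R_k)
\le\frac1\kappa\big\{-(c-C\delta)d^2+C\sqrt{\delta\kappa}\,\sY d\big\}
\le-\frac c{2\kappa}d^2+C\delta\sY^2 .
\end{equation}

Adding \eqref{Sk}-\eqref{co}, we find
$\frac\delta2\frac{dE}{dt}+(\frac c{2\kappa}-C)d^2\le C\delta(\sY^2+\delta^4)$. Since $\kappa$ is small,
the lemma is proved.
\end{proof}

\section{Weighted energy estimates}\label{sec.5}

We state the second estimate for a linear problem, so that it also serves for local existence. Let
$I=[t_0,t_1]\subset[0,\tau]$, and let $R^\flat$ be given with $\sup_I\sN(R^\flat)^2\le\delta^3$. Put
$F^\flat=F_a+R^\flat$, and let $\phi^\flat=\bar\phi+\tphi^\flat$ be its potential. Consider
\begin{equation}\label{lin}
\cT_{\phi^\flat}h=\frac1\kappa\big\{Q(F^\flat,h)+Q(h,F_a)\big\}+S,\qquad
S=\p_x\tphi^\flat\,\p_{v_1}F_a-\Xi .
\end{equation}
For $h=R^\flat$ this is \eqref{eqR}. Lemma \ref{lem.prof} and Lemma \ref{lem.poi} with $\nu=\ep$ give
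\begin{equation}\label{coef}
\sN(F^\flat-\mu)+\|\p_x\phi^\flat\|_{X_\ep}
+\sum_{|\gamma|\le2}\ep_\gamma\|\vv^2W_{|\gamma|}\p^\gamma S\|\le C\delta .
\end{equation}

\begin{lemma}\label{lem.weight}
Every regular solution of \eqref{lin} satisfies
\[
\sN(h(t_1))^2\le C\sN(h(t_0))^2
+C\min\Big\{1,\frac{t_1-t_0}{\delta\kappa}\Big\}\sup_I\|\vv^5h\|_{X_\ep}^2+C\delta^6 .
\]
\end{lemma}

\begin{proof}
{\it Step 1. The weight.} For $s\ge0$ let $m=\vv/(\vv+s)$ and $\Omega_i=mW_i$. Then
\begin{equation}\label{m}
\frac1{1+s}\le m\le\min\Big\{1,\frac{\vv}{1+s}\Big\},\qquad
\nabla_v\log\Omega_i=\Big(\frac12+q(t)+O(\vv^{-2})\Big)v,
\end{equation}
uniformly in $s$. As $q_1<1/2$, Lemmas \ref{lem.tri} and \ref{lem.FP} apply to $\Omega_i$ with
constants independent of $s$. With $c_1$ from Lemma \ref{lem.FP}, we choose
\[
s=s(t)=\frac{c_1(t_1-t)}{4\delta\kappa}.
\]
Since $q'\le-c$ on $[0,\tau]$ and $|\p_x\phi^\flat|\le C\delta$,
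\begin{equation}\label{Tm}
\kappa\,\cT_{\phi^\flat}\log\Omega_i\le\frac{c_1}{4\vv}+\delta\kappa\big(C\vv-c\vv^2\big)
\le\frac{c_1}{2\vv}.
\end{equation}
We sort the derivatives $\gamma=(\alpha,\beta)$, $|\gamma|\le2$, by the number $j=0,1,2$ of velocity
derivatives:
\[
\mathcal N_j=\sum_{|\beta|=j}\ep_\gamma^2\|\Omega_{|\gamma|}\p^\gamma h\|^2,\qquad
\cD_j=\sum_{|\beta|=j}\ep_\gamma^2\|\Omega_{|\gamma|}\p^\gamma h\|_\sigma^2,\qquad
\cD=\cD_0+\cD_1+\cD_2 .
\]
The terms of lower order at level $j$ will be bounded by
\[
\mathcal L_j=\frac{\|\vv^5h\|_{X_\ep}^2+\delta^6}{(1+s)^2}+\sum_{0\le i<j}\cD_i .
\]
Fix $\gamma$ with $|\beta|=j$. Then
\begin{equation}\label{low}
\frac{\ep_\gamma^2}{(1+s)^2}\|\vv^5\p^{\gamma'}h\|^2\le C\mathcal L_j\qquad\text{for all }\gamma'\le\gamma .
\end{equation}
This is immediate if $\gamma'$ contains no velocity derivative. Otherwise it follows from \eqref{grad}
and $m\ge(1+s)^{-1}$, because the norm $|\cdot|_\sigma$ controls one velocity derivative.

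We now apply $\p^\gamma$ to \eqref{lin} and test with
$\kappa\ep_\gamma^2\Omega_{|\gamma|}^2\p^\gamma h$.

\medskip\noindent{\it Step 2. The collision terms and the source.} By \eqref{Tm} and
Lemma \ref{lem.FP}, the terms $\cT_{\phi^\flat}\p^\gamma h-\kappa^{-1}Q(\mu,\p^\gamma h)$ give at least
\[
\frac{\delta\kappa}2\frac d{dt}\ep_\gamma^2\|\Omega_{|\gamma|}\p^\gamma h\|^2
+\frac{c_1}2\ep_\gamma^2\|\Omega_{|\gamma|}\p^\gamma h\|_\sigma^2-C\mathcal L_j .
\]
Here the localized term was bounded by \eqref{m} and \eqref{low}. Each of the following contributes at
most $C\mathcal L_j^{1/2}\cD_j^{1/2}$.
\begin{itemize}
\item The terms $Q(\p_v^{\beta'}\mu,\p_x^\alpha\p_v^{\beta-\beta'}h)$ with $\beta'\ne0$, by
Lemma \ref{lem.tri} and \eqref{grad}.
\item The terms $Q(\p^{\gamma'}h,\p^{\gamma-\gamma'}F_a)$, by Lemma \ref{lem.tri} and \eqref{low}.
Indeed, \eqref{m} gives $\sup_x|\Omega_{|\gamma|}\p^{\gamma-\gamma'}F_a|_\sigma\le C/(1+s)$.
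\item The term $\p^\gamma S$, by \eqref{coef}, \eqref{m} and $\delta\kappa\le\delta^3$.
\end{itemize}
The terms $Q(\p^{\gamma'}(F^\flat-\mu),\p^{\gamma-\gamma'}h)$ contribute at most $C\delta\cD$, by
Lemma \ref{lem.tri} and \eqref{coef}. To see this, we take one argument in $L_x^\infty$, at the cost of
one more $\p_x$. We take the first if $\gamma'=0$, and the second if $\gamma'=\gamma\ne0$. In the
remaining case each argument carries one derivative, and we take one that carries $\p_v$. If both carry
$\p_x$, the embedding costs $\ep^{-1}$, which is compensated by $\ep_\gamma=\ep$.

\medskip\noindent{\it Step 3. The transport commutators.} We have
\[
[\p^\gamma,\cT_{\phi^\flat}]h=\beta_1\p_x^{\alpha+1}\p_v^{\beta-e_1}h
-[\p_x^\alpha,\p_x\phi^\flat]\p_{v_1}\p_v^\beta h,\qquad e_1=(1,0,0).
\]
Since $\Omega_i=\vv^{-2}\Omega_{i-1}$, \eqref{grad} implies
\begin{equation}\label{guo}
|\langle\p_{v_1}h_1,\Omega_i^2h_2\rangle|\le C|\Omega_{i-1}h_1|_\sigma|\Omega_ih_2|_\sigma .
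\end{equation}
For the first commutator term, apply \eqref{guo} with $h_1=\p_x^\alpha\p_v^{\beta-e_1}h$ and
$h_2=\p_xh_1$. Its contribution is at most $C\kappa\ep^{-1}\cD=C\delta^{1/2}\cD$.

The second consists of $\p_x^2\phi^\flat\,\p_{v_1}\p_x^{\alpha-1}\p_v^\beta h$ and, if $\alpha=2$, of
$\p_x^3\phi^\flat\,\p_{v_1}h$. By \eqref{guo}, $\sup_x|\Omega_1h|_\sigma^2\le C\cD$ and \eqref{coef},
its contribution is at most
\[
C\kappa\|\p_x^2\phi^\flat\|_{H^1}\cD\le C\kappa\delta\ep^{-1}\cD=C\delta^{3/2}\cD .
\]

\medskip\noindent{\it Step 4. Conclusion.} Summing over $|\beta|=j$, we have shown that
\[
\frac{\delta\kappa}2\frac{d\mathcal N_j}{dt}+\frac{c_1}4\cD_j\le C\mathcal L_j+C\delta^{1/2}\cD,
\qquad j=0,1,2 .
\]
Multiply by $\eta^j$ and add. If we fix $\eta>0$ small and then take $\delta$ small, all the $\cD_i$ on
the right are absorbed. This leaves
\[
\frac d{dt}\sum_{j=0}^2\eta^j\mathcal N_j\le
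\frac{C}{\delta\kappa(1+s)^2}\big(\|\vv^5h\|_{X_\ep}^2+\delta^6\big).
\]
We integrate over $I$. Since $m\le1$ at $t_0$, $m=1$ at $t_1$, and
\[
\int_{t_0}^{t_1}\frac{dt}{\delta\kappa(1+s(t))^2}\le\min\Big\{\frac4{c_1},\frac{t_1-t_0}{\delta\kappa}\Big\},
\]
the lemma follows.
\end{proof}

\section{Existence and KdV limit}\label{sec.6}

\subsection{Local existence}

\begin{lemma}\label{lem.loc}
There are $c_*>0$, independent of $\delta$ and $\ep$, and $t_*=t_*(\delta,\ep)>0$ with the following
property. If $0\le t_0<\tau$ and $\sN(R(t_0))^2\le c_*\delta^3$, then \eqref{eqR}-\eqref{eqphi} has a
unique regular solution on $I=[t_0,\min\{t_0+t_*,\tau\}]$. If $F(t_0)\ge0$, then $F\ge0$ on $I$.
\end{lemma}

\begin{proof}
{\it Step 1. The linear problem.} Let $W$ be one of the weights $W_i$, possibly with a smaller
$q_1>0$. For the unknown $k=Wh$, equation \eqref{lin} has the form treated in Lemma \ref{lem.lin}(ii).
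The bounds on $\mathcal B$ follow from Lemmas \ref{lem.tri} and \ref{lem.FP}, from \eqref{coef}, and
from the term $-\delta q'(t)\vv^2/2$ produced by the weight. So there is a unique solution with
$W_0h\in C(I;L^2)\cap L^2(I;\cV)$.

To see that $h$ is regular, take the derivatives in the order $\p_x$, $\p_v$, $\p_x^2$, $\p_x\p_v$,
$\p_v^2$. Formally, each $\p^\gamma h$ solves \eqref{lin} with a new source. By Lemma \ref{lem.tri} and
\eqref{guo} with $m=1$, the product of $W_{|\gamma|}$ and this source is bounded in $L^2(I;\cV')$ in
terms of the derivatives already treated. The same bounds hold uniformly for difference quotients, if
we decrease $q_1$ to allow for translations in $v$. Hence $\p^\gamma h$ exists and solves the
differentiated equation in the class with the smaller weight. By uniqueness in that class, it equals
the solution with weight $W_{|\gamma|}$ given by Lemma \ref{lem.lin}.

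\medskip\noindent{\it Step 2. The fixed point.} Consider the set of $R^\flat$ with
$W_2R^\flat\in C(I;L^2)$ and $\sup_I\sN(R^\flat)^2\le\delta^3$. It is complete for the distance
$\sup_I\|W_2\,\cdot\,\|$. Lemma \ref{lem.weight} on subintervals gives
\[
\sup_I\sN(h)^2\le Cc_*\delta^3+\frac{Ct_*}{\delta\kappa}\sup_I\sN(h)^2+C\delta^6 .
\]
For small $c_*$ and $t_*$ we get $\sup_I\sN(h)^2\le\delta^3/2$, so the map $R^\flat\mapsto h$ preserves
the set. If $R^1,R^2$ have images $h^1,h^2$, then $h^1-h^2$ solves \eqref{lin} with the coefficients of
$R^1$, zero initial datum, and the source
\[
\frac1\kappa Q(R^1-R^2,h^2)+\p_x(\phi^1-\phi^2)\,\p_{v_1}(F_a+h^2).
\]
Note that $\sup_x(|W_2h^2|_2+|W_2\nabla_vh^2|_2)\le C\sN(h^2)$. Lemmas \ref{lem.tri}, \ref{lem.poi} and
\ref{lem.lin} therefore give
\[
\sup_I\|W_2(h^1-h^2)\|^2\le C_{\delta,\ep}\,t_*\sup_I\|W_2(R^1-R^2)\|^2 .
\]
For small $t_*$ the map is a contraction, and its fixed point is a regular solution. Any other regular
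solution agrees with it as long as it satisfies $\sN^2\le\delta^3$. By continuity in time, the two
agree on all of $I$.

\medskip\noindent{\it Step 3. Positivity.} By \eqref{a} and \eqref{coef}, we have
$\Phi*F\ge(1-C\delta)\sigma\ge0$. Let $F_-=\min\{F,0\}$, so that $|F_-|\le|F-\mu|$. Test \eqref{VPL}
with $F_-$ and use $\nabla_v\cdot(\Phi*\nabla_vF)=-8\pi F$. We obtain
\[
\frac{\delta\kappa}2\frac d{dt}\|F_-\|^2
=-\big((\Phi*F)\nabla_vF_-,\nabla_vF_-\big)+4\pi\iint F_-^3\,dv\,dx\le0 .
\]
Thus $F_-$ remains zero.
\end{proof}

\subsection{Existence up to time $\tau$}
By Lemma \ref{lem.equiv}, the hypothesis $\cE(0)\le\delta^4$ gives $\sY(R(0))^2\le C\delta^4$. Suppose
that a regular solution satisfies \eqref{apriori} on $[0,t_1]\subset[0,\tau]$, and let
$y(t)=\sup_{[0,t]}\sY(R)^2$. We combine \eqref{EY} with Lemma \ref{lem.weight} for $h=R^\flat=R$, and
then use Lemma \ref{lem.space}. This gives
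\[
y(t)\le C\delta^4+C\sup_{[0,t]}E\le C\delta^4+C\int_0^ty(t')\,dt' .
\]
By Gronwall's inequality,
\begin{equation}\label{close}
\sup_{[0,t_1]}\sY(R)^2\le C_0\delta^4,
\end{equation}
where $C_0\ge1$ is independent of $\delta$, $\ep$, $t_1$ and $\widetilde C$. We take $C_0$ large enough
to bound $\delta^{-4}\sY(R(0))^2$ as well.

Now set $\widetilde C=(2C_0)^{2/5}$. The upper bound in \eqref{range}, which is used only here, then
reads
\[
C_0\delta^4\le\tfrac12\delta^{3/2}\ep=\tfrac12\delta\kappa .
\]
So \eqref{apriori} holds strictly at $t=0$, and \eqref{close} improves it. If $\delta_0$ is small,
\eqref{close} also gives $\sN(R)^2\le c_*\delta^3$, so Lemma \ref{lem.loc} continues the solution by a
fixed time step. Since $\sY(R)$ is continuous in time, a unique regular solution exists on $[0,\tau]$.
It is nonnegative and satisfies \eqref{close} with $t_1=\tau$. Lemma \ref{lem.equiv} gives \eqref{main1}.

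Suppose now that $W_2(0)\p^\gamma(F_0-\mu)\in L^2$ for every $\gamma$. We continue the difference
quotient argument of Lemma \ref{lem.loc} on the equation for $F-\mu$. The induction is on
$N=|\gamma|\ge3$, and for fixed $N$ on $|\beta|$, with $q_1$ decreased at each step. The equation for
$k=\p^\gamma(F-\mu)$ is linear:
\[
\cT_\phi k=\frac1\kappa\big\{Q(F,k)+Q(k,F)\big\}+S_\gamma .
\]
The term $Q(k,F)$ does not affect the hypotheses of Lemma \ref{lem.lin}(ii), because
$\sup_{t,x}|W_2F|_\sigma<\infty$. In each collision term of $S_\gamma$, both factors have order at most
$N-1$. One of them has order at most $N-2$ and can be taken in $L^\infty_x$. The transport commutators
are controlled by the earlier steps, since the Poisson equation gives $\phi\in L^\infty_tH^{N+1}_x$.
Thus the weighted source lies in $L^2(0,\tau;\cV')$, and $\mu^{-1/2}k\in C([0,\tau];L^2)$. Time
derivatives are recovered from \eqref{VPL}, so the solution is $C^\infty$.

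\subsection{KdV limit}
By \eqref{profile} and Lemma \ref{lem.prof}, $F_a-M^\delta=\cO(\delta^2)$. Also
$\phi-\delta\phi_1=\tphi+\delta^2\phi_2$. Hence \eqref{close} and \eqref{field} give
\[
\sup_{0\le t\le\tau}\Big\{\Big\|\frac{F-M^\delta}{\sqrt\mu}\Big\|_{H^1_xL^2_v}
+\|\phi-\delta\phi_1\|_{H^1}\Big\}\le C\delta^2 .
\]
The embedding $H^1(\R)\subset L^\infty(\R)$ yields \eqref{main2}, and Theorem \ref{thm} is proved. \qed

\end{document}
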